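# The potential term of the Knizhnik-Zamolodchikov-Bernard equations

Claude

*Autonomous unpublished manuscript*

> The scalar potential of the Knizhnik-Zamolodchikov-Bernard equations on a compact Riemann surface is integrated in closed form. Its primitive is a sum of logarithms over pairs of elements of the Schottky group, and it continues to a single-valued function on the whole Schottky space. It follows that, for every simple group and every genus $N\ge2$, the potential depends on the twists and the equations are incompatible without it.

## 1. Introduction.

On a surface of genus $N$, a conformal block $F$ of the Wess-Zumino-Novikov-Witten model at level $k$ depends on the moduli and on $N$ twists $g_i\in G$. Bernard [2] extended the Knizhnik-Zamolodchikov equations [1] to this setting. Building on work of Losev [4], Ivanov [3] proved that these (KZB) equations are compatible and wrote them as

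$$\Bigl(d_m+\frac1{2\kappa}\,d_mA_{KZB}\Bigr)(F\Pi)=0,\qquad A_{KZB}=A_0+W,\qquad \kappa=k+h^*.\tag{1.1}$$

Here $d_m$ is the differential along the moduli, $\Pi^2$ is a twisted b-c partition function, and $A_0$ is an explicit second order operator. The scalar $W$ was left undetermined. It is a local primitive of the *potential* $U$, which is shown in [3] to be a closed 1-form on the moduli space.

Bernard had argued that $\Pi$ obeys a heat equation in every genus, which amounts to $U=0$. Losev and Ivanov doubted this. Ivanov conjectured that $U$ depends on the twists for $N\ge2$, and asked for its meaning and for an explicit $W$.

We answer these questions. Let $\Gamma$ be the Schottky group of the surface, lifted to $SL(2,\mathbf C)$. Let $\lambda_\gamma$ be the eigenvalue of $\gamma\ne1$ with $|\lambda_\gamma|<1$. Let $\rho_\gamma$ and $t^a$ be the twist along $\gamma$ and the generators of $G$, both in the adjoint representation. Our main formula is

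$$\boxed{\,W=-\frac16\sum_{[\alpha,\beta]}\Theta(\alpha,\beta)\,\log\bigl(1-\lambda_\alpha\lambda_\beta\lambda_{\alpha\beta}\bigr),\qquad \Theta(\alpha,\beta)=-\operatorname{tr}(t^a\rho_\alpha t^a\rho_\beta)\,}\tag{1.2}$$

The sum runs over ordered pairs of non-commuting elements of $\Gamma$, up to simultaneous conjugation. For every compact simple $G$ and every $N\ge2$ we prove the following.

1. The series converges absolutely when the limit set of $\Gamma$ has dimension $\delta<1$, and there $d_mW=U$. For trivial twists the bound on $\delta$ is sharp.
2. The potential is exact on the whole Schottky space, so $W$ continues from small multipliers to a single-valued holomorphic function on it.
3. Outside a proper analytic subset of that space, $U$ depends on the twists. No choice of projective structure removes it, and the equations with $U$ omitted are not even projectively compatible.
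4. The function $-W/2$ is the coefficient of $1/\kappa$ in the solution $F\Pi$ normalized to $1$ at zero multipliers.

Later descriptions of the KZB equations use dynamical r-matrices [5], whose Schottky form is given in [6], or free fields [7]. Universal versions are studied in [8]. To our knowledge none of these works evaluates $W$. The product for $\Pi$ is a twisted form of Zograf's one-loop product [9], and (1.2) is its two-loop companion. For the Virasoro algebra the two-loop term has been computed order by order near degenerations [10]. The weight $\Theta$ is the theta graph familiar from perturbative Chern-Simons theory [11].

Section 2 fixes the notation and recalls the equations. Section 3 treats pairs of elements of $\Gamma$, and section 4 turns $U$ into a sum over such pairs. The four statements are derived in section 5, and section 6 lists what remains open. The appendices contain the estimates (A), the derivatives along the twists (B), an algebraic identity (C) and the analytic continuation (D).

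## 2. Schottky groups and twisted 1-forms.

*The twists.*

Take an orthonormal basis of the Lie algebra with $[e_a,e_b]=f^{abc}e_c$ and $f^{abc}f^{abd}=2h^*\delta^{cd}$, and put $t^a=\operatorname{ad}e_a$. Repeated indices are summed. The group $\Gamma$ is free on $\gamma_1,\dots,\gamma_N$, and $\rho$ is its orthogonal representation with $\rho_{\gamma_i}=\operatorname{Ad}g_i$. The derivative along $g_i\mapsto e^{se_a}g_i$ is denoted by $\mathcal L^{ia}$.

*The Schottky group.*

Let $\mathcal S$ be the space of marked Schottky groups and $\mathcal S_1$ its open subset $\delta<1$. Except where stated otherwise we work on $\mathcal S_1$. There the series below converge absolutely and may be differentiated termwise (Appendix A). We choose $z$ so that $\infty$ is not a limit point.

An element $\gamma\neq1$ has multiplier $K_\gamma=\lambda_\gamma^2$, attracting fixed point $\gamma^+$ and repelling fixed point $\gamma^-$. With $\hat z=(z,1)^T$, put

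$$P_\gamma(z)=\det(\hat z,\gamma\hat z),\qquad \nu_\gamma(z)=\frac1{z-\gamma^+}-\frac1{z-\gamma^-}.$$

The polynomial $P_\gamma$ is quadratic with roots $\gamma^\pm$, which gives

$$\sigma_\gamma:=\frac{\lambda_\gamma}{P_\gamma}=\frac{K_\gamma}{1-K_\gamma}\,\nu_\gamma=\frac1{z-\gamma z}-\frac1{z-\gamma^+},\qquad \sigma_{\gamma^{-1}}=-\sigma_\gamma .\tag{2.1}$$

The invariance of the determinant under $SL(2,\mathbf C)$ gives

$$\frac1{z-\beta z}-\frac1{z-\alpha^{-1}z}=\frac{P_{\alpha\beta}}{P_\alpha P_\beta},\qquad \frac1{z-\gamma z}-\frac1{z-\gamma^{-1}z}=\frac{\operatorname{tr}\gamma}{P_\gamma}.\tag{2.2}$$

A change of the lift multiplies $\lambda_\gamma$ and $P_\gamma$ by the same character $\Gamma\to\{\pm1\}$. It therefore does not affect (1.2).

*The equations.*

The matrix-valued twisted 1-forms of [2,3] are

$$\theta(z;x,y)=\sum_{\eta\in\Gamma}\rho_\eta\Bigl(\frac1{z-\eta x}-\frac1{z-\eta y}\Bigr),\qquad \omega_i(z)=\theta(z;\gamma_iw_0,w_0),\qquad \Omega(z,x)=\partial_x\theta(z;x,y),$$

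where $w_0$ is an auxiliary point. Removing the double pole of $\Omega$ leaves

$$\operatorname{tr}\Omega(z,z)_{reg}=\sum_{\gamma\ne1}\frac{\operatorname{tr}\rho_\gamma}{P_\gamma(z)^2}.\tag{2.3}$$

The logarithm of the product $\Pi$ ([3], eq. (4.33)) is

$$\log\Pi=-\frac12\sum_{[\gamma]\ne1}\frac{\operatorname{tr}\rho_\gamma}{n_\gamma}\,\frac{K_\gamma}{1-K_\gamma}.\tag{2.4}$$

The sum is over conjugacy classes, and $\gamma$ is the $n_\gamma$-th power of a primitive element.

Define the operators

$$L^a=(\omega_i)_{ab}\,\mathcal L^{ib},\qquad \bar L^a=\mathcal L^{ib}\circ(\omega_i)_{ab},\qquad \Delta(z)=\bar L^aL^a.$$

Without marked points, (1.1) reads

$$\Bigl(d_m(z)+\frac{\Delta(z)+U(z)}{2\kappa}\Bigr)(F\Pi)=0,\qquad U(z)=h^*\operatorname{tr}\Omega(z,z)_{reg}-\Pi^{-1}\Delta(z)\Pi .\tag{2.5}$$

Marked points add terms to $L^a$ and $\bar L^a$ in the equation but leave $U$ unchanged ([3], eqs. (5.2), (5.3)). Our formula for $W$ thus holds for any insertions.

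The quadratic differential $d_m(z)f$ is defined by $\delta_\mu f=-\frac1\pi\int\mu\,d_m(z)f\,d^2z$, where $\mu$ is a Beltrami differential on the surface. In this normalization $d_m(z)\log\Pi=-\frac12\operatorname{tr}\Omega(z,z)_{reg}$, as in [3]. Hence $U=0$ is the heat equation $(2h^*d_m+\Delta)\Pi=0$.

## 3. Pairs of elements of the Schottky group.

*The theta graph.*

In components,

$$\Theta(\alpha,\beta)=f^{abc}f^{a'b'c'}\,\delta_{aa'}\,(\rho_\alpha)_{bb'}\,(\rho_\beta^{-1})_{cc'} .$$

This contraction is symmetric in its three matrices. It is unchanged when all three are transposed, or multiplied on one side by the same $\rho_\eta$. Therefore $\Theta$ is invariant under simultaneous conjugation and under the substitutions

$$(\alpha,\beta)\mapsto(\beta,\alpha),\qquad(\alpha,\beta)\mapsto(\alpha^{-1},\beta^{-1}),\qquad \tau:(\alpha,\beta)\mapsto(\beta,(\alpha\beta)^{-1}).\tag{3.1}$$

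The same is true of $p(\alpha,\beta)=\lambda_\alpha\lambda_\beta\lambda_{\alpha\beta}$. Modulo conjugation, the substitutions (3.1) generate a group of order 12, and $\tau$ has order 3.

The Jacobi identity and the relations $t^at^a=-2h^*$ and $\operatorname{tr}t^at^b=-2h^*\delta^{ab}$ give

$$\operatorname{tr}(t^a\rho_\alpha)\operatorname{tr}(t^a\rho_\beta)=\Theta(\alpha,\beta^{-1})-\Theta(\alpha,\beta),\tag{3.2}$$

$$\Theta(1,\gamma)=\Theta(\gamma,1)=\Theta(\gamma,\gamma^{-1})=2h^*\operatorname{tr}\rho_\gamma .\tag{3.3}$$

*Variation of a cross-ratio.*

Non-commuting elements of $\Gamma$ have four distinct fixed points, with cross-ratio

$$x(\alpha,\beta)=\frac{(\alpha^+-\beta^+)(\alpha^--\beta^-)}{(\alpha^+-\beta^-)(\alpha^--\beta^+)} .$$

Under $\mu$, a fixed point $y$ moves by $-\frac1\pi\int_{\mathbf C}\mu(z)\,d^2z/(z-y)$, up to an infinitesimal Möbius map. The residue of $\nu_\alpha\nu_\beta$ at each of the four points is the derivative of $\log x$ with respect to that point. Hence $\delta_\mu\log x=-\frac1\pi\int_{\mathbf C}\mu\,\nu_\alpha\nu_\beta\,d^2z$. Folding the integral onto a fundamental domain gives the classical formula

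$$d_m(z)\log x(\alpha,\beta)=\sum_{\eta\in\Gamma}\nu_{\eta\alpha\eta^{-1}}(z)\,\nu_{\eta\beta\eta^{-1}}(z).\tag{3.4}$$

*A three-term identity.*

For $\alpha,\beta,\alpha\beta\ne1$, put

$$r(\alpha,\beta)=\frac{\lambda_\alpha\lambda_\beta\,(\lambda_{\alpha\beta}+\lambda_\alpha\lambda_\beta)}{(1-K_\alpha)(1-K_\beta)} .$$

Write $\sum_{cyc}$ for the sum over a pair and its images under $\tau$ and $\tau^2$. Appendix C proves that

$$\sum_{cyc}r(\alpha,\beta)\,d_m\log x(\alpha,\beta)=d_m\log\bigl(1-p(\alpha,\beta)\bigr)\qquad\text{if }\alpha\beta\ne\beta\alpha,\tag{3.5}$$

$$\sum_{cyc}r(\alpha,\beta)\,\nu_\alpha\nu_\beta=0\qquad\text{if }\alpha\beta=\beta\alpha.\tag{3.6}$$

## 4. The potential as a Poincaré series.

Introduce the functions

$$\ell^a=-L^a\log\Pi,\qquad V^a=\bar L^a-L^a,\qquad \Xi^a=-\lim_{w\to z}\operatorname{tr}\bigl(t^a\theta(z;w,w_0)\bigr).$$

The limit exists because the pole of $\theta$ is proportional to the unit matrix. A prime on a sum will mean that $\alpha,\beta,\alpha\beta\ne1$. In Appendix B we show that

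$$\ell^a=\frac12\sum_{\gamma\ne1}\operatorname{tr}(t^a\rho_\gamma)\,\sigma_\gamma,\tag{4.1}$$

$$V^a=\Xi^a+2\ell^a,\tag{4.2}$$

$$L^a\ell^a+\Xi^a\ell^a=-\frac12{\sum_{\alpha,\beta}}'\,\Theta(\alpha,\beta)\frac{\lambda_{\alpha\beta}}{P_\alpha P_\beta}-h^*\sum_{\gamma\ne1}\operatorname{tr}\rho_\gamma\,\frac{1+K_\gamma}{P_\gamma^2}.\tag{4.3}$$

Relation (4.2) is due to Losev (see [3], eq. (B.8)). We give a separate proof, which also fixes its signs.

We have $\Pi^{-1}\Delta\Pi=-L^a\ell^a+\ell^a\ell^a-V^a\ell^a$. By (4.2),

$$U=h^*\operatorname{tr}\Omega_{reg}+(L^a\ell^a+\Xi^a\ell^a)+\ell^a\ell^a .\tag{4.4}$$

To compute the last term, square (4.1), apply (3.2), and replace $\beta$ by $\beta^{-1}$ in one of the two resulting sums. This gives $-\frac12\sum_{\alpha,\beta\ne1}\Theta(\alpha,\beta)\sigma_\alpha\sigma_\beta$. Separating the terms $\beta=\alpha^{-1}$ with the help of (3.3), we find

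$$\ell^a\ell^a=-\frac12{\sum_{\alpha,\beta}}'\,\Theta(\alpha,\beta)\frac{\lambda_\alpha\lambda_\beta}{P_\alpha P_\beta}+h^*\sum_{\gamma\ne1}\operatorname{tr}\rho_\gamma\,\frac{K_\gamma}{P_\gamma^2}.\tag{4.5}$$

Now add (2.3) multiplied by $h^*$, (4.3) and (4.5). The single sums cancel, because $1-(1+K_\gamma)+K_\gamma=0$. What remains is

$$U(z)=-\frac12{\sum_{\alpha,\beta}}'\,\Theta(\alpha,\beta)\,\frac{\lambda_{\alpha\beta}+\lambda_\alpha\lambda_\beta}{P_\alpha(z)P_\beta(z)}=-\frac12{\sum_{\alpha,\beta}}'\,\Theta(\alpha,\beta)\,r(\alpha,\beta)\,\nu_\alpha\nu_\beta .\tag{4.6}$$

This expression contains neither $w_0$ nor a choice of generators.

## 5. The primitive of the potential and its properties.

*Integration.*

Since $\Theta$ is invariant under $\tau$, the commuting pairs drop out of (4.6) by (3.6). Conjugation acts freely on the non-commuting pairs and preserves $\Theta$ and $r$. Summing over each conjugacy class with (3.4), we get

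$$U=-\frac12\sum_{[\alpha,\beta]}\Theta(\alpha,\beta)\,r(\alpha,\beta)\,d_m\log x(\alpha,\beta).$$

Average this sum over $1,\tau,\tau^2$ and use (3.5). The result is

$$U=-\frac16\sum_{[\alpha,\beta]}\Theta(\alpha,\beta)\,d_m\log(1-p)=d_mW .\tag{5.1}$$

Together with the estimates of Appendix A, this proves statement 1. In particular it gives a new proof that $U$ is closed.

*Arbitrary Schottky groups.*

By (4.2) we may replace $\ell^a$ in (4.4) by $(V^a-\Xi^a)/2$. Then $U$ is expressed through $\omega_i$, $\theta$ and $\Omega$ alone, and these exist on every surface. Appendix D shows that the resulting holomorphic 1-form on $\mathcal S$ is closed and has no periods. This is statement 2.

*Small multipliers.*

Hold the fixed points of the generators constant, and write $K_i=K_{\gamma_i}$, $\lambda_i=\lambda_{\gamma_i}$ and $x_{ij}=x(\gamma_i,\gamma_j)$. A small punctured polydisc $0<|K_i|<\varepsilon$ lies in $\mathcal S_1$. Each $p(\alpha,\beta)$ is holomorphic and bounded there, so it extends to the full polydisc. By the maximum principle, (1.2) converges uniformly near $K=0$ and may be expanded termwise.

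We have $\gamma_i^{\pm1}=\lambda_i^{-1}(\pi_i^\pm+K_i\pi_i^\mp)$, where $\pi_i^\pm$ are the projectors onto the eigenlines. Along a cyclically reduced word, the product of the leading projectors has nonzero trace. Therefore $p$ vanishes at $K=0$ to order

$$\tfrac12\bigl(\|\alpha\|+\|\beta\|+\|\alpha\beta\|\bigr),$$

where $\|\cdot\|$ is the cyclically reduced length.

The lowest order is 2, and it requires the lengths $1,1,2$. Using (3.1) and conjugation, we may then take $\alpha=\gamma_i$ and $\beta=\eta\gamma_j^{\pm1}\eta^{-1}$ reduced, with $\eta$ not beginning with $\gamma_i^{\pm1}$. If $\eta\ne1$, then $\|\alpha\beta\|\ge4$. So only the pairs $(\gamma_i,\gamma_j^{\pm1})$ with $i<j$ and their images under (3.1) contribute. Each has 12 images, and all of these are distinct already in the abelianization of $\Gamma$.

By (C.1), $p(\gamma_i,\gamma_j^{\pm1})=K_iK_j(1-x_{ij}^{\pm1})+O(K^3)$. Hence

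$$W=2\sum_{i<j}K_iK_j\Bigl[(1-x_{ij})\,\Theta(\gamma_i,\gamma_j)+(1-x_{ij}^{-1})\,\Theta(\gamma_i,\gamma_j^{-1})\Bigr]+O(K^3).\tag{5.2}$$

By statement 2, the full Taylor series converges in every polydisc whose points with all $K_i\neq0$ lie in $\mathcal S$, whatever the value of $\delta$.

*Dependence on the twists.*

Set $g_2=1$. By (3.3), the coefficient of $K_1K_2$ in (5.2) is

$$-4h^*\,\frac{(1-x_{12})^2}{x_{12}}\,\operatorname{tr}\rho_{\gamma_1}.\tag{5.3}$$

It is a nonconstant function of $g_1$, because $x_{12}\ne1$. The same coefficient occurs in $K_1\partial W/\partial K_1$, which is a component of $U$.

The groups for which $U$ does not depend on the twists are the common zeros of the holomorphic 1-forms $U|_g-U|_{g=1}$. These forms are not all zero and $\mathcal S$ is connected, so such groups form a proper analytic subset.

A change of projective structure adds to $U$ a term independent of the twists [3], and so cannot cancel it. This proves Ivanov's conjecture and shows that $\Pi$ does not satisfy the heat equation for $N\ge2$.

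*The equations without the potential.*

Let $\Delta_i$ and $U_i$ be the components of $\Delta$ and $U$ along $K_i\partial/\partial K_i$. The component of a quadratic differential $q$ along this vector is $\frac1{2\pi i}\oint q\,dz/\nu_{\gamma_i}$, taken over the A-cycle around $\gamma_i^+$.

We use two results of [3] (section 5 and Appendix E): $d_m\Delta=0$ and $[\Delta_1+U_1,\Delta_2+U_2]=0$. They show that the curvature of $d_m+\Delta/2\kappa$ in these two directions is $\mathcal C/4\kappa^2$, where

$$\mathcal C=[\Delta_1,\Delta_2]=[\Delta_2,U_1]-[\Delta_1,U_2].$$

Let $f,f'$ be functions of the twists invariant under simultaneous conjugation, and let $B_i(f,f')$ be the $i$-th component of $(L^af)(L^af')$. Then

$$\mathcal Cf-f\,\mathcal C1=2B_2(U_1,f)-2B_1(U_2,f).$$

At $K=0$ only the terms $\eta=1$ and $\eta=\gamma_j^{-1}$ survive in $\omega_j$. On invariant functions the pole at $w_0$ cancels, and

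$$L^af\big|_{K=0}=\sum_j\Bigl(\frac{\mathcal L^{ja}f}{z-\gamma_j^+}-\frac{\mathcal R^{ja}f}{z-\gamma_j^-}\Bigr),$$

where $\mathcal R^{ja}$ is the derivative along $g_j\mapsto g_je^{se_a}$. Thus $B_i(f,f')=\sum_a\mathcal L^{ia}f\,\mathcal L^{ia}f'+O(K)$ for each $i$.

Take $f=\operatorname{tr}\rho_{\gamma_1}$ and evaluate at $g_2=1$. By (5.2) and (5.3),

$$\mathcal Cf-f\,\mathcal C1=8h^*K_1K_2\,\frac{(1-x_{12})^2}{x_{12}}\sum_a(\mathcal L^{1a}f)^2+O(K^3)\not\equiv0 .$$

The curvature is therefore not a scalar, at any level. This completes the proof of statement 3.

*Large level.*

Let $F\Pi=\sum_{n\ge0}\kappa^{-n}\Psi_n$ be a formal solution of (2.5). Suppose that each $\Psi_n$ is a power series in the $K_i$ and that $F\Pi=1$ at $K=0$. This is the form of the vacuum block, obtained by sewing the vacuum module along every handle [2,12].

The leading equation $d_m\Psi_0=0$ gives $\Psi_0=1$. Since $\Delta1=0$, the next equation is $d_m\Psi_1=-U/2$. As $W$ vanishes at $K=0$, we get $\Psi_1=-W/2$, which is statement 4:

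$$\log F=-\log\Pi+\frac1{12\kappa}\sum_{[\alpha,\beta]}\Theta(\alpha,\beta)\log\bigl(1-\lambda_\alpha\lambda_\beta\lambda_{\alpha\beta}\bigr)+O(\kappa^{-2}).\tag{5.4}$$

The potential is thus $-2$ times the differential of the two-loop term of the vacuum block.

*Examples.*

The derivation of (4.6) and (3.6) also applies to $N=1$. All pairs then commute, so $U=0$, and we recover Bernard's heat equation on the torus.

For $G=SU(2)$, let $s_1,s_2,s_3$ be the traces of the twists along $\alpha$, $\beta$, $\alpha\beta$ in the two-dimensional representation. Then

$$\Theta=2\,\bigl(2-s_1^2-s_2^2-s_3^2+2s_1s_2s_3\bigr).$$

The sign and normalization in (5.4) can be checked by sewing. Take $g_2=1$, $\gamma_1^+=0$, $\gamma_1^-=\infty$, and let $u,v$ be the fixed points of $\gamma_2$. With Hermitian currents $J^b$, the coefficient of $K_1K_2$ in the vacuum block is

$$\frac{(u-v)^2}{k}\operatorname{tr}\bigl(g_1J^b(u)J^b(v)\bigr),$$

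where the trace is over the states $J^a_{-1}|0\rangle$. The nonzero modes give a contribution independent of $k$. The zero modes give $2h^*\operatorname{tr}\rho_{\gamma_1}(u-v)^2/(kuv)$. Since $x_{12}=u/v$, this agrees with (5.3) multiplied by $-1/2\kappa$ to first order in $1/k$.

## 6. Conclusion.

With (1.2), every term of the operator $A_{KZB}$ is explicit. The potential is globally exact on the Schottky space, it is the two-loop effect in the vacuum block, and it is needed for compatibility as soon as $N\ge2$.

Some questions remain. For $\delta\ge1$ we obtain $W$ by continuation, and a closed expression valid there would be useful. We have not excluded special surfaces on which $U$ is independent of the twists. It would also be interesting to know whether the higher terms of (5.4), or the Virasoro two-loop term of [10], are given by similar sums over graphs.

## Appendix A. Convergence of the series.

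Let $|\gamma|$ be the word length, and put $v(\gamma)=\exp(-\operatorname{dist}(o,\gamma o))$ for a point $o$ of hyperbolic 3-space. We use the following standard properties of Schottky groups, all of which are convex cocompact.

- $v(\gamma\eta)\asymp v(\gamma)v(\eta)$ when the product of the two words is reduced.
- $|K_\gamma|\asymp v(\gamma)$ when $\gamma\neq1$ is cyclically reduced.
- $|\gamma'(z)|\asymp v(\gamma)$ on compact subsets of the domain of discontinuity that avoid $\Gamma\infty$.
- $v(\gamma)\le Ce^{-c|\gamma|}$, and $\sum v(\gamma)^s$ converges exactly for $s>\delta$ [13].

For $\delta<1$ it follows that $\sum|\gamma|^nv(\gamma)<\infty$ for every $n$. For nearby groups, $v$ is bounded by $Cv^{1-\epsilon}$ by quasiconformal distortion. All the estimates below are therefore locally uniform on $\mathcal S_1$. The matrices $\rho_\gamma$ are orthogonal, and each derivative along the twists costs a factor $O(|\gamma|)$.

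*Single sums.* We have $|P_\gamma|^{-1}=|\gamma'(z)|^{1/2}/|z-\gamma z|\le Cv(\gamma)^{1/2}$. Write $\gamma=\eta\gamma_0\eta^{-1}$ as a reduced word with $\gamma_0$ cyclically reduced. Then $v(\gamma)^{1/2}|\lambda_\gamma|\asymp v(\eta)v(\gamma_0)$, so

$$\sum_{\gamma\ne1}|\gamma|^n\,v(\gamma)^{1/2}|\lambda_\gamma|<\infty .\tag{A.1}$$

This controls (4.1), its derivatives and (4.5).

Splitting $\gamma$ into letters and using $|\eta x-\eta y|=|\eta'(x)\eta'(y)|^{1/2}|x-y|$, we also get

$$\sum_\eta|\eta\gamma w-\eta w|\le C|\gamma| .\tag{A.2}$$

Together with (A.1), this justifies the rearrangements and the limit $w\to z$ in Appendix B.

*Double sums.* Write $\alpha=\alpha'\xi$ and $\beta=\xi^{-1}\beta'$ as reduced words, with $\gamma=\alpha'\beta'$ reduced. Then $v(\alpha)v(\beta)\asymp v(\xi)^2v(\gamma)$. At most $|\gamma|+1$ pairs correspond to given $\xi$ and $\gamma$. By (A.1),

$${\sum_{\alpha,\beta}}'\,v(\alpha)^{1/2}v(\beta)^{1/2}|\lambda_{\alpha\beta}|<\infty .\tag{A.3}$$

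Hence (4.3) and (4.6) converge absolutely.

*The series for $W$.* If the axes of $\alpha$ and $\beta$ in the Cayley tree are disjoint, the axis of $\alpha\beta$ meets both. So among a pair and its images under $\tau$ and $\tau^2$, at least one has intersecting axes. That pair is conjugate to a pair of cyclically reduced words, for which $|p|$ is comparable to the summand of (A.3). Thus $\sum_{[\alpha,\beta]}|p|<\infty$. Since $|p|<1$ and $\Theta$ is bounded, (1.2) converges absolutely.

*Sharpness.* Consider the pairs $(\gamma_1,\beta)$ in which the reduced word $\beta$ begins and ends with $\gamma_2$. They are pairwise non-conjugate and have $|p|\asymp v(\beta)$. For trivial twists $\Theta=2h^*\dim G$. In that case (1.2) is not absolutely convergent for $\delta\ge1$.

## Appendix B. Derivatives along the twists.

Put

$$M^a(x)=\theta_{ab}(z;x,w_0)\,t^b=\sum_\eta\Bigl(\frac1{z-\eta x}-\frac1{z-\eta w_0}\Bigr)\rho_\eta^{-1}t^a\rho_\eta .$$

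Shifting $\eta$ gives $M^a(\gamma x)=M^a(\gamma w_0)+\rho_\gamma M^a(x)\rho_\gamma^{-1}$. The formula $L^a\rho_\gamma=M^a(\gamma w_0)\rho_\gamma$ holds for the generators by definition, and then for all $\gamma$ by the Leibniz rule. Consequently, for any $w$,

$$L^a(z)\rho_\gamma=\bigl(M^a(\gamma w)-M^a(w)\bigr)\rho_\gamma+[M^a(w),\rho_\gamma].\tag{B.1}$$

*Proof of (4.1).*

Taking the trace of (B.1) gives

$$L^a\operatorname{tr}\rho_\gamma=\sum_\eta\Bigl(\frac1{z-\eta\gamma w}-\frac1{z-\eta w}\Bigr)\operatorname{tr}(t^a\rho_{\eta\gamma\eta^{-1}}).$$

The elements $\eta$ with a given $\tilde\gamma=\eta\gamma\eta^{-1}$ form a coset of the cyclic centralizer of $\gamma$. The sum of the brackets over this coset telescopes to $n_\gamma\nu_{\tilde\gamma}$. Inserting this into (2.4) and using (2.1), we obtain (4.1).

*Proof of (4.2).*

To the edge $e=(\eta,\eta\gamma_i)$ of the Cayley tree attach

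$$c(e)=\frac1{z-\eta\gamma_iw_0}-\frac1{z-\eta w_0}.$$

Then

$$V^a=\sum_{i,\eta}c(\eta,\eta\gamma_i)\,\bigl(e_a,(\mathcal L^{ib}\rho_\eta)e_b\bigr).$$

By the Leibniz rule, $\mathcal L^{ib}\rho_\eta=\sum\pm\rho_\xi t^b\rho_\xi^{-1}\rho_\eta$. This sum is over the edges $(\xi,\xi\gamma_i)$ on the path from $1$ to $\eta$, and the sign records the direction in which the path crosses the edge. With $\gamma=\eta\xi^{-1}$,

$$(e_a,\rho_\xi t^b\rho_\xi^{-1}\rho_\eta e_b)=(e_a,[\rho_\xi e_b,\rho_\eta e_b])=(e_a,[e_b,\rho_\gamma e_b])=-\operatorname{tr}(t^a\rho_\gamma).$$

This vanishes for $\gamma=1$. For fixed $\gamma\ne1$ we must sum $\pm c(\gamma e)$ over the edges $e=(\xi,\xi\gamma_i)$ that separate $1$ from $\gamma\xi$.

The vertex $\gamma\xi$ always lies on the same side of $e$ as the attracting end of $\gamma$. Indeed, if $e$ is on the axis of $\gamma$, then $\gamma$ moves $\xi$ at least one step toward that end. If $e$ is off the axis, then $\gamma\xi$ and $\xi$ project to different points of the axis, so $\gamma\xi$ is on the side of $e$ containing the axis.

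The edges to be summed are therefore exactly those of the ray from $1$ to the attracting end. Their contributions telescope, and

$$V^a=-\sum_{\gamma\ne1}\operatorname{tr}(t^a\rho_\gamma)\Bigl(\frac1{z-\gamma^+}-\frac1{z-\gamma w_0}\Bigr).$$

The series for $\Xi^a$ is the same with $\gamma z$ in place of $\gamma^+$. By (2.1) and (4.1), the difference $V^a-\Xi^a$ equals $2\ell^a$.

*Proof of (4.3).*

Apply $L^a(z)$ to the series for $\ell^a(w)$, using (B.1). We have

$$[t^a,M^a(w)]=f^{abc}\theta_{ab}\,t^c=\operatorname{tr}\bigl(t^c\theta(z;w,w_0)\bigr)\,t^c.$$

So the commutator term of (B.1) contributes $\operatorname{tr}(t^c\theta)\,\ell^c(w)$, which tends to $-\Xi^c\ell^c$ as $w\to z$.

In the other term put $\alpha=\eta^{-1}$ and $\beta=\eta\gamma$. This yields

$$L^a\ell^a+\Xi^a\ell^a=-\frac12\lim_{w\to z}\sum_{\alpha\beta\ne1}\Theta(\alpha,\beta)\,\sigma_{\alpha\beta}(w)\Bigl(\frac1{z-\beta w}-\frac1{z-\alpha^{-1}w}\Bigr).$$

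By (2.1) and (2.2), the terms with $\alpha,\beta\ne1$ give the double sum in (4.3).

The remaining pairs $(1,\gamma)$ and $(\gamma,1)$ have the same weight $2h^*\operatorname{tr}\rho_\gamma$, and their poles at $w=z$ cancel. Together they give

$$-h^*\operatorname{tr}\rho_\gamma\;\sigma_\gamma\Bigl(\frac1{z-\gamma z}-\frac1{z-\gamma^{-1}z}\Bigr)=-h^*\operatorname{tr}\rho_\gamma\,\frac{1+K_\gamma}{P_\gamma^2}.$$

This proves (4.3).

## Appendix C. The three-term identity.

Let $\alpha_1\alpha_2\alpha_3=1$. In this appendix $\lambda_j$, $K_j$ and $\nu_j$ refer to $\alpha_j$. Put $p=\lambda_1\lambda_2\lambda_3$ and

$$r_3=r(\alpha_1,\alpha_2),\qquad x_3=x(\alpha_1,\alpha_2),\qquad E_3=\lambda_3-\lambda_1\lambda_2,$$

$$H_3=(K_1+K_2)\lambda_3+\lambda_1\lambda_2(1+K_3).$$

The same symbols with indices $1$ and $2$ are defined by cyclic permutation. Finally, let $Q=\prod_j(1-K_j)$ and $S=K_1+K_2+K_3+2p-1$.

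We have $Qr_3=p-pK_3+K_1K_2-p^2$. Expanding both sides, one checks that

$$Q(r_1+r_2+r_3-1)=(1-p)S,\qquad Q(r_3-r_1-r_2)=-E_3H_3.$$

*Commuting elements.* They are nonzero powers of one element, with exponents adding to zero. After a cyclic permutation, the first two exponents have the same sign. Then $\nu_1=\nu_2=-\nu_3$ and $E_3=0$. The left side of (3.6) is $(r_3-r_1-r_2)\nu_1^2$, which vanishes.

*Non-commuting elements.* Diagonalize $\alpha_1$ and compute the trace of $\alpha_1\alpha_2$:

$$(1-x_3)\Bigl(\lambda_3+\frac1{\lambda_3}\Bigr)=\lambda_1\lambda_2+\frac1{\lambda_1\lambda_2}-x_3\Bigl(\frac{\lambda_1}{\lambda_2}+\frac{\lambda_2}{\lambda_1}\Bigr).\tag{C.1}$$

Solving for $x_3$ and factorizing gives

$$x_3=-\frac{(1-p)\,E_3}{E_1E_2}.$$

Treat the $\lambda_j$ as independent variables. The two polynomial identities above give

$$Q\Bigl(\sum_jr_j\,d\log x_j-d\log(1-p)\Bigr)=-S\,dp-\sum_jH_j\,dE_j .$$

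The coefficient of $d\lambda_3$ on the right is $-S\lambda_1\lambda_2-H_3+\lambda_2H_1+\lambda_1H_2$. It vanishes, because

$$\lambda_2H_1+\lambda_1H_2-H_3=\lambda_1\lambda_2(K_1+K_2+K_3-1)+2K_1K_2\lambda_3=S\lambda_1\lambda_2 .$$

The other two coefficients vanish by cyclic symmetry. Pulling the identity back to $\mathcal S$ gives (3.5).

## Appendix D. Continuation to the whole Schottky space.

*The twisted 1-forms exist on every surface.*

A point of the Teichmüller space $\mathcal T$ determines A-cycles and a marked Schottky group. The group has a fundamental domain $D$ bounded by $2N$ lifts of these cycles.

Let $\varphi$ be a twisted 1-form with zero A-periods and at most a simple pole at $w_0$. The residue theorem on $D$ shows that there is no pole. Hence $\varphi=df$ on $D$, with $f(\gamma_iz)=\rho_{\gamma_i}f(z)+c_i$ on the boundary. Because $\rho$ is real orthogonal, Stokes' theorem expresses $\int_D|\varphi|^2$ as a linear combination of the A-periods. So $\varphi=0$.

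By the Riemann-Roch theorem, the twisted 1-forms with at most a simple pole at $w_0$ therefore form a space of dimension exactly $N\dim G$, parametrized by their A-periods. For the same reason, polar parts at other points can be prescribed freely. Thus $\omega_i$, $\theta$ and $\Omega$ are determined by their poles and A-periods on every surface. Since the dimension is constant, they are holomorphic in the moduli and real analytic in the twists.

Formula (4.4) with $\ell^a=(V^a-\Xi^a)/2$ now defines $U$ over all of $\mathcal T$. Over the preimage $\mathcal T_1$ of $\mathcal S_1$, the Poincaré series have the required poles and periods, so there $U=d_mW$.

By the identity theorem, $U$ is everywhere independent of $w_0$, and it is a closed holomorphic 1-form invariant under the deck group of $\mathcal T\to\mathcal S$. As $\mathcal T$ is simply connected, $U=d_m\widetilde W$ for a holomorphic function $\widetilde W$. For each deck transformation $\phi$, the difference $\widetilde W\circ\phi-\widetilde W$ is constant on $\mathcal T$.

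*The periods vanish.*

The deck group consists of the mapping classes of the handlebody that act trivially on $\Gamma$ up to conjugation [14]. By Luft's theorem [15], it is generated by the Dehn twists about simple closed curves that bound discs in the handlebody.

Given such a curve $c$, choose a complete system of meridians disjoint from $c$, containing $c$ if it is non-separating. This changes the generators of $\Gamma$, but not the set $\mathcal S_1$. Take a group for which the new generators have very small multipliers. The Dehn twist about $c$ is then represented by one of two loops.

- If $c$ is non-separating, the corresponding multiplier goes once around zero.
- If $c$ is separating, realize it as a circle and rotate the fixed points inside it rigidly through a full turn.

Both loops stay in $\mathcal S_1$, where $U$ has the single-valued primitive (1.2). Hence $\widetilde W\circ\phi=\widetilde W$ for every generator $\phi$, and $\widetilde W$ descends to $\mathcal S$. We fix its additive constant so that it equals (1.2) at small multipliers. This proves statement 2.
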